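# Sharp regularity for the mixed Dirichlet–Neumann problem in Lipschitz domains, and the rate of its Robin approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $L^p$ mixed problem for the Laplacian in a general Lipschitz domain of $\mathbb R^n$ was known to be solvable only for $p$ in a small interval above $1$ that depends on the domain. We determine the sharp ranges. If the boundary is dissected along a piecewise $C^1$ cut, then in *every* Lipschitz domain the problem is solvable for $1<p\le 4/3$ and solutions lie in $H^{5/4}$. If the domain is $C^1$ and the cut is only Lipschitz, the problem is solvable for all $1<p<2$. If both are only Lipschitz and $n\ge3$, no exponent $p>1$ works for all domains. In each case we also find the optimal power in the convergence rate of the Robin approximation.

## 1. Introduction

### 1.1. The problem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain. Let $D\subset\partial\Omega$ be relatively open, with relative boundary $\Sigma\neq\emptyset$, and put $N=\partial\Omega\setminus\overline D$. We assume that this is a *Lipschitz dissection*. This means that $\Sigma$ is covered by finitely many balls (charts) in each of which, in orthonormal coordinates $(x,y,z)\in\mathbb R\times\mathbb R^{n-2}\times\mathbb R$,

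$$\Omega=\{z>\phi(x,y)\},\qquad D=\{z=\phi(x,y),\ x>\psi(y)\},\tag{1.1}$$

with $\phi$ and $\psi$ Lipschitz. Let $L$ bound the Lipschitz constants of the functions $\psi$, and let $M\ge\max\{1,L\}$ bound the Lipschitz constant of $\Omega$. If $n=2$, the variable $y$ is absent and $L=0$.

The dissection is *piecewise $C^1$* if each $\psi$ is $C^1$ outside a finite union $Y$ of Lipschitz graphs of codimension one in $\mathbb R^{n-2}$, and $\nabla\psi$ has a common modulus of continuity on all balls missing $Y$. For $n=3$, $Y$ is a finite set. This condition does not restrict $\phi$, so $\Sigma$ itself may be rough everywhere.

We study the mixed problem

$$-\Delta u=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }D,\qquad \partial_\nu u=h\ \text{ on }N.\tag{1.2}$$

Its Robin approximation $u_\varepsilon$ solves the same problem with $\varepsilon\partial_\nu u_\varepsilon+u_\varepsilon=g$ on $D$. Put

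$$\mathcal N=\|f\|_{L^2(\Omega)}+\|g\|_{H^1(\partial\Omega)}+\|h\|_{L^2(N)},\qquad \|w\|_\varepsilon^2=\int_\Omega|\nabla w|^2+\frac1\varepsilon\int_Dw^2 .$$

Write $(\nabla u)^*$ for the nontangential maximal function of $\nabla u$. For $0<s<1/2$, consider three properties of $(\Omega,D)$.

**$(A_s)$** Let $1<p\le 1/(1-s)$, $g\in W^{1,p}(\partial\Omega)$ and $h\in L^p(N)$. There is a unique harmonic $u$ with $(\nabla u)^*\in L^p(\partial\Omega)$ that takes the boundary values in (1.2) nontangentially a.e., and
$$\|(\nabla u)^*\|_{L^p}\le C(\|g\|_{W^{1,p}}+\|h\|_{L^p}).$$

**$(B_s)$** The weak solution of (1.2) satisfies $\|u\|_{H^{1+s}(\Omega)}\le C\mathcal N$.

**$(C_s)$** For small $\varepsilon$, $\ \|u_\varepsilon-u\|_\varepsilon\le C\varepsilon^s\mathcal N$ and $\|u_\varepsilon-u\|_{L^2(\Omega)}\le C\varepsilon^{2s}\mathcal N$.

The quantity $\frac12\|u_\varepsilon-u\|_\varepsilon^2$ is the difference between the minimal energies of the two problems. It therefore sets the scale of the first-order term in the $\Gamma$-expansion of the Robin energy.

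### 1.2. Previous results

Costabel and Dauge [CD] and Gravina and Leoni [GL] analysed the Robin approximation in smooth planar domains, where $\|u_\varepsilon-u\|_\varepsilon^2$ has order $\varepsilon|\log\varepsilon|$. Their work rests on the explicit singular function $r^{1/2}\sin(\theta/2)$. No such description exists in a Lipschitz domain, and the underlying question becomes how regular $u$ is.

The mixed problem in Lipschitz domains is Problem 3.2.15 in Kenig's book [K]. The best previous results that I know of are the following.

* **General Lipschitz domains.** Ott and Brown [OB] proved solvability for $1<p<p_0(n,M)$, where the unspecified $p_0>1$ comes from Gehring's lemma. See [TOB] for rougher interfaces and [DU] for variable coefficients. Gröger [Gr] proved $\nabla u\in L^q(\Omega)$ for some unspecified $q>2$.
* **Creased domains.** If $D$ and $N$ meet at an angle less than $\pi$, the Rellich identity applies and $p=2$ is reached [B, MM].
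* **Smooth or flat domains.** Savaré [Sa] proved $B^{3/2}_{2,\infty}$ regularity in $C^{1,1}$ domains. For a Lipschitz dissection, Brown and Croyle [BC] deduced solvability for $p<n/(n-1)$. Dong and Li [DL] extended this to Reifenberg-flat Lipschitz domains, and reached $p<2$ when the interface is also flat. In a half-space the problem is related to the half-Laplacian in a Lipschitz domain, for which see [CFR].
* **The plane.** Complex-variable methods give explicit ranges in graph domains [LCB, CLN]. The exponent $5/4$ is classical for polygons [Gri].

The main interest of the results below is therefore in dimensions $n\ge3$.

### 1.3. New results

**Theorem 1.** *In every Lipschitz domain with a Lipschitz dissection, $(A_s)$, $(B_s)$ and $(C_s)$ hold for some*
$$s>s(L):=\frac14-\frac{\arctan L}{2\pi}.$$
*If the dissection is piecewise $C^1$, they hold for some $s>1/4$. In that case the $L^p$ mixed problem is solvable for $1<p\le4/3$, weak solutions lie in $H^{5/4}(\Omega)$, and $\|u_\varepsilon-u\|_{L^2(\Omega)}=o(\varepsilon^{1/2})$.*

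The number $s(L)$ depends neither on the dimension nor on the Lipschitz constant of the domain.

**Theorem 2.** *In every $C^1$ domain with a Lipschitz dissection, $(A_s)$, $(B_s)$ and $(C_s)$ hold for all $s<1/2$. In particular, the $L^p$ mixed problem is solvable for all $1<p<2$.*

The function $r^{1/2}\sin(\theta/2)$ shows that this range is sharp.

**Theorem 3.** *(i) For $n\ge2$ and $1/4<s<1/2$, there is a Lipschitz domain with a $C^1$ dissection in which each of $(A_s)$, $(B_s)$, $(C_s)$ fails.*

*(ii) For $n\ge3$ and every $0<s<1/2$, there is a Lipschitz domain with a Lipschitz dissection in which each of $(A_s)$, $(B_s)$, $(C_s)$ fails. Moreover, $\nabla u\notin L^{2/(1-s)}(\Omega)$ for some $f\in C_c^\infty(\Omega)$ and $g=h=0$.*

Part (i) is the classical wedge example. Part (ii) is new. It shows that the unspecified exponents of Ott–Brown and of Gröger cannot be replaced by universal ones. Thus the exact set of exponents $p>1$ valid throughout each class is as follows.

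| Domain | Dissection | Range of $p$ |
|---|---|---|
| $C^1$ | Lipschitz | $1<p<2$ |
| Lipschitz | piecewise $C^1$ | $1<p\le4/3$ |
| Lipschitz, $n\ge3$ | Lipschitz | none |

We do not determine the best exponent for a fixed $L>0$. For large $L$, our proofs place the best $s$ between $c/L$ and $C/\sqrt{\log L}$.

### 1.4. The idea

Translation arguments, in the style of Nirenberg and Savaré, meet an obstacle here. The Dirichlet condition allows only upward translations, while the Neumann condition allows only downward ones. We split the solution into a part that is even across the vertical cut $\{x=\psi(y)\}$ and a remainder supported on the Neumann side. We move the first part up and the second part down.

The resulting quadratic expression is not positive, but its Fourier symbol lies in a sector whose angle depends only on $L$. A one-sided fractional derivative of order $2s(L)$ can then be applied without losing the sign. This replaces the Rellich identity.

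## 2. Preliminaries

The letters $C,c,K$ denote positive constants that may change between occurrences. The constant $K$ is always a large dilation factor depending on $n$ and $M$. All radii are small enough for the balls involved to lie in charts. For functions on $\Omega$, integrals and suprema over a ball are taken over its intersection with $\Omega$. Put

$$d=\operatorname{dist}(\cdot,\Sigma),\qquad \Sigma_r=\Omega\cap\{d<r\},\qquad \chi_r=\min\{1,(2-d/r)_+\}.$$

Let $V=\{\eta\in H^1(\Omega):\eta=0\text{ on }D\}$. A *null solution* in an open set $O$ is a function $u\in H^1(\Omega\cap O)$ that vanishes on $D\cap O$ and satisfies $\int\nabla u\cdot\nabla\eta=0$ for all $\eta\in V$ with compact support in $O$.

The bi-Lipschitz map $(x,y,z)\mapsto(x-\psi(y),y,z-\phi(x,y))$ flattens both $\partial\Omega$ and $\Sigma$. Hence $|\Sigma_r|\le Cr^2$, and $\partial\Omega\cap B_R\cap\{d<r\}$ has area at most $CrR^{n-2}$. For $P\in\overline D$ we also have the Poincaré and trace inequality

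$$\frac1{r^2}\int_{B_r(P)}\eta^2+\frac1r\int_{\partial\Omega\cap B_r(P)}\eta^2\le C\int_{B_{Kr}(P)}|\nabla\eta|^2+\frac Cr\int_{D\cap B_{Kr}(P)}\eta^2.\tag{2.1}$$

Let $u\ge0$ be a null solution in $B_{Kr}(P)$ with $P\in\overline D$. If $X\in\Omega\cap B_r(P)$ and $\operatorname{dist}(X,\partial\Omega)\ge cr$, then

$$\sup_{B_r(P)}u^2+r^{2-n}\int_{B_r(P)}|\nabla u|^2\le Cu(X)^2\le Cr^{2-n}\int_{B_{Kr}(P)}|\nabla u|^2.\tag{2.2}$$

Indeed, Harnack chains give $u\le C(r/\operatorname{dist}(\cdot,\partial\Omega))^\beta u(X)$ in $\Omega\cap B_{4r}(P)$ for some $\beta>0$. So the $L^{1/(2\beta)}$ mean of $u$ there is at most $Cu(X)$. Moser's local maximum estimate and Caccioppoli's inequality give the first bound. The mean value property and (2.1) give the second.

We use three published results.

**(K1)** [JK1, JK2, V, DK] For $1<p\le2$, the Dirichlet problem with datum in $W^{1,p}(\partial\Omega)$ and the Neumann problem with mean-zero datum in $L^p(\partial\Omega)$ are solvable, with $\|(\nabla u)^*\|_{L^p}$ bounded by a constant times the norm of the datum. For $p=2$ these solutions are the weak solutions, and they obey the same bound in $H^{3/2}(\Omega)$.

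**(K2)** [OB; TOB, Theorem 1.1(a)] For $p\ge1$, the $L^p$ mixed problem has at most one solution.

**(K3)** [Sh, Theorem 3.2, applied in boundary charts] Let $1<p<q$, $0\le k\in L^1(\partial\Omega)$ and $0\le h\in L^p(\partial\Omega)$. Suppose that for each small surface ball $\Delta$ one can write $k=k_1+k_2$ with $k_i\ge0$ and
$$\operatorname{avg}_\Delta k_1\le C\operatorname{avg}_{K\Delta}h,\qquad (\operatorname{avg}_\Delta k_2^q)^{1/q}\le C\operatorname{avg}_{K\Delta}k.$$
Then $\|k\|_{L^p}\le C(\|k\|_{L^1}+\|h\|_{L^p})$.

We also need the standard local form of (K1). Let $u$ solve (1.2) with $g=0$, let $0<s\le1/2$, and let $B$ be a ball of radius $r$ with $KB\cap\Sigma=\emptyset$. Then

$$r\int_{D\cap B}|\partial_\nu u|^2+r^{2s}[\nabla u]^2_{H^s(\Omega\cap B)}\le C\Big(\int_{KB}|\nabla u|^2+r^2\int_{KB}f^2+r\int_{N\cap KB}h^2\Big).\tag{2.3}$$

Here $[\,\cdot\,]$ is the Gagliardo seminorm. To see this, note that only one boundary condition is present near $B$. Multiply $u$ by a cutoff, after subtracting its mean if no Dirichlet condition is present. Then subtract a Newtonian potential and apply (K1) in a Lipschitz cylinder of size comparable to $r$.

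Finally, for $0<s<1/2$ we use Hardy's inequality on the line:

$$\int_{\mathbb R}\frac{|Z(z)|^2}{|z-z_0|^{2s}}\,dz\le C_s\int_{\mathbb R}|\xi|^{2s}|\widehat Z|^2\,d\xi=C_s'\int_0^\infty\|Z-Z(\cdot+t)\|_{L^2}^2\frac{dt}{t^{1+2s}}.\tag{2.4}$$

All the positive results pass through the following decay property of the energy near $\Sigma$.

**$(T_s)$** For $P\in\Sigma$, small $R$, $0<r\le R$, and every null solution $u\ge0$ in $B_{KR}(P)$,
$$\int_{\Sigma_r\cap B_R(P)}|\nabla u|^2\le C\Big(\frac rR\Big)^{2s}\int_{B_{KR}(P)}|\nabla u|^2.$$

## 3. The main estimate

In Lemma 3.1 and Proposition 3.2, $\Omega$ and $D$ are given by (1.1) in all of $\mathbb R^n$, and constants depend only on $n$ and $M$. Put

$$s=s(L),\qquad \kappa=L+\sqrt{1+L^2}=\tan\big(\tfrac\pi4+\tfrac12\arctan L\big).$$

Then $\arctan\kappa+\pi s=\pi/2$ and $s(M)\le s\le1/4$. Parametrize $\Sigma$ by $\gamma(y)=(\psi(y),y,\phi(\psi(y),y))$, and set
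$$U(y,r)=u(\gamma(y)+re_z).$$
Let $Q_R(y_0)\subset\mathbb R^{n-2}$ be the cube with centre $y_0$ and half-side $R$. If $u\ge0$, Harnack's inequality gives $U(y,r)\approx U(y',r')$ whenever $r\approx r'$ and $|y-y'|\le Cr$.

**Lemma 3.1.** *If $u\ge0$ is a null solution in $B_{KR}(\gamma(y_0))$, then*
$$\int_{Q_R(y_0)}\int_0^RU(y,r)^2\,\frac{dr\,dy}{r^{1+2s}}\le CR^{n-2-2s}\,U(y_0,R)^2.$$

*Proof.* Normalize so that $R=1$, $\gamma(y_0)=0$ and $U(0,1)=1$. Choose $K_1=K_1(n,M)$ so that $B_{K_1}$ contains all the points used in Step 4. Fix $\zeta\in C_c^\infty(B_{2K_1})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{K_1}$. By (2.2), $\|u\|_{H^1(\Omega\cap B_{2K_1})}\le C$.

Put $v=\zeta u$, $J=\zeta\nabla u$ and $G=u\nabla\zeta$, all extended by zero outside $\Omega$. Then $\nabla v=J+G$ in $\Omega$, and $\|G\|_{H^1(\Omega)}\le C$. Testing the equation with $\zeta\eta$ gives

$$\Big|\int_\Omega J\cdot\nabla\eta\Big|\le C\|\eta\|_{L^2(\Omega)}\qquad(\eta\in V).\tag{3.1}$$

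**Step 1: the splitting.** Let $W_\pm=\{\pm(x-\psi(y))>0\}$. Since $v$ vanishes on $D=\partial\Omega\cap W_+$, its zero extension belongs to $H^1(W_+)$. Define
$$a=v\ \text{ in }W_+,\qquad a(x,y,z)=v(2\psi(y)-x,y,z)\ \text{ in }W_-.$$
Then $\|a\|_{H^1(\mathbb R^n)}\le C$. The function $b=v-a$ satisfies $\|b\|_{H^1(\Omega)}\le C$ and vanishes in $\Omega\cap W_+$. Set
$$E=1_{W_+}\nabla a,\qquad E^*=1_{W_-}\nabla a,\qquad F=1_{W_-}J.$$
The fields $E$ and $F$ vanish outside $\Omega$, and

$$J=E-G\ \text{ in }W_+,\qquad \nabla b=F+G-E^*\ \text{ in }\Omega\cap W_-.\tag{3.2}$$

**Step 2: opposite translations.** Write $\tau_tw=w(\cdot-te_z)$. Fix $t>0$, put $T=I-\tau_t$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mathbb R^n)$. The sets $W_\pm$ are invariant under vertical translations, and $\Omega+te_z\subset\Omega$. If $\Psi\in L^2$ vanishes outside $\Omega$, then

$$|\langle T\Psi,G\rangle|=\Big|\int_\Omega\Psi\cdot(G-\tau_{-t}G)\Big|\le Ct\|\Psi\|_{L^2}.\tag{3.3}$$

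The function $\tau_ta$ vanishes near $D$, and $\tau_{-t}b\in H^1(\Omega)$ vanishes in $\Omega\cap W_+$. Hence $a-\tau_ta$ and $b-\tau_{-t}b$ both belong to $V$. Their $L^2(\Omega)$ norms are at most $Ct$.

Taking $\eta=a-\tau_ta$ in (3.1), and using (3.2) and (3.3), we get
$$\langle TE,E\rangle+\langle TE^*,F\rangle=O(t).$$
For $\eta=b-\tau_{-t}b$, a change of variables gives $\int_\Omega J\cdot\nabla\eta=\int_\Omega TF\cdot\nabla b$. Since $TF$ vanishes outside $\Omega\cap W_-$, (3.1)–(3.3) give
$$\langle TF,F\rangle-\langle TF,E^*\rangle=O(t).$$
Let $\Pi(t)$ be the sum of these two left-hand sides. It is also bounded, so

$$|\Pi(t)|\le C\min\{t,1\}\qquad(t>0).\tag{3.4}$$

**Step 3: the sector condition.** Take the unitary Fourier transform in $z$, with dual variable $\xi$. In this step $(\cdot,\cdot)$ and $\|\cdot\|$ denote the Hermitian product, linear in its first entry, and the norm of $L^2(dx\,dy)$. By Plancherel's theorem,

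$$\Pi(t)=\int_{\mathbb R}\operatorname{Re}\big[(1-e^{-it\xi})\,q(\xi)\big]\,d\xi,\qquad q=\|\widehat E\|^2+\|\widehat F\|^2+2i\operatorname{Im}(\widehat{E^*},\widehat F)\in L^1(\mathbb R).$$

The reflection $x\mapsto2\psi(y)-x$ preserves measure and does not involve $z$. It acts on gradients by
$$(p_x,p_y,p_z)\mapsto(-p_x,\ p_y+2p_x\nabla\psi,\ p_z),$$
a linear map of norm at most $\kappa$. Thus $\|\widehat{E^*}\|\le\kappa\|\widehat E\|$ for a.e. $\xi$. Consequently $|\operatorname{Im}q|\le\kappa\operatorname{Re}q$, that is,

$$|\arg q|\le\pi/2-\pi s.\tag{3.5}$$

For $|w|\le1$, the binomial series gives $(1-w)^{2s}=\sum_{j\ge1}c_j(1-w^j)$ with $0<c_j\le Cj^{-1-2s}$. For $0<\lambda<1$ put
$$m_\lambda(\xi)=\lambda^{-2s}(1-e^{-i\lambda\xi})^{2s}.$$
By (3.4),
$$\int\operatorname{Re}(m_\lambda q)\,d\xi=\lambda^{-2s}\sum_{j\ge1}c_j\Pi(j\lambda)\le C\lambda^{-2s}\sum_{j\ge1}\frac{\min\{j\lambda,1\}}{j^{1+2s}}\le C.$$
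Since $\operatorname{Re}(1-e^{-i\lambda\xi})\ge0$, we have $|\arg m_\lambda|\le\pi s$. By (3.5), the integrand is nonnegative. Letting $\lambda\to0$, Fatou's lemma gives $\int\operatorname{Re}[(i\xi)^{2s}q]\,d\xi\le C$.

Using $\tan\pi s=1/\kappa$ and $\|\widehat E\|\ge\kappa^{-1}\|\widehat{E^*}\|$, we find
$$\begin{aligned}\operatorname{Re}[(i\xi)^{2s}q]&=\cos(\pi s)\,|\xi|^{2s}\big(\operatorname{Re}q-\kappa^{-1}\operatorname{sgn}\xi\,\operatorname{Im}q\big)\\&\ge\cos(\pi s)\,|\xi|^{2s}\,\big\|\widehat F+i\kappa^{-1}\operatorname{sgn}\xi\,\widehat{E^*}\big\|^2.\end{aligned}$$
We keep only the $z$-component. On $W_-$ we have $i\operatorname{sgn}\xi\,\widehat{E^*_z}=-|\xi|\widehat a$. Let $|D_z|$ be the Fourier multiplier $|\xi|$, and put $Z=F_z-\kappa^{-1}|D_z|a$. We have proved

$$\int_{\{x<\psi(y)\}}\int_{\mathbb R}|\xi|^{2s}|\widehat Z(x,y,\xi)|^2\,d\xi\,dx\,dy\le C.\tag{3.6}$$

**Step 4: below the boundary.** Fix $y\in Q_1(0)$ and $0<r<1$. Put $x=\psi(y)-r$ and $z_0=\phi(\psi(y),y)$. On the vertical line through $(x,y)$:

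* $a\ge0$;
* $F$ and $a$ vanish for $z<z_0-Mr$;
* for $z_0+2Mr<z<z_0+3Mr$, Harnack's inequality gives $a=u(\psi(y)+r,y,z)\ge cU(y,r)$.

Therefore, for $z_0-3Mr<z<z_0-2Mr$,
$$Z(x,y,z)=\frac1{\pi\kappa}\int_{\mathbb R}\frac{a(x,y,z')}{(z-z')^2}\,dz'\ge\frac{c\,U(y,r)}r.$$
By (2.4), for a.e. $(y,r)$,
$$U(y,r)^2r^{-1-2s}\le C\int|\xi|^{2s}|\widehat Z(\psi(y)-r,y,\xi)|^2\,d\xi.$$
Integrate in $r$ and $y$ and apply (3.6). ∎

The endpoint estimate improves itself by hole-filling.

**Proposition 3.2.** *There is $\delta=\delta(n,M)\in(0,1/8]$ such that $(T_{s(L)+\delta})$ holds, with constants depending only on $n$ and $M$.*

*Proof.* Let $\gamma(0)=0$, and let $u\ge0$ be a null solution in $B_K(0)$. Put
$$\Phi(t)=\int_{Q_1(0)}\int_0^tU^2\,\frac{dr\,dy}{r^{1+2s}}.$$
Lemma 3.1 gives $\Phi(1)\le CU(0,1)^2$. For $t=2^{-j}$ with $j\ge1$, partition $Q_1(0)$ into cubes $Q_t(y_i)$. Applying the lemma to each cube, and then Harnack's inequality, gives
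$$\Phi(t)\le C\sum_it^{n-2-2s}U(y_i,t)^2\le C_1\big(\Phi(2t)-\Phi(t)\big).$$
Thus $\Phi(t)\le\frac{C_1}{C_1+1}\Phi(2t)$, and so $\Phi(t)\le Ct^{2\delta}U(0,1)^2$ for all $t\le1$.

For $r\le1/2$, partition $Q_1(0)$ into cubes of side comparable to $r$, with centres $y_i$. The balls $B_{Cr}(\gamma(y_i))$ cover $\Sigma_r\cap B_{1/2}(0)$. By (2.2) and Harnack's inequality,
$$\int_{\Sigma_r\cap B_{1/2}}|\nabla u|^2\le C\sum_ir^{n-2}U(y_i,r)^2\le Cr^{2s}\Phi(r)\le Cr^{2s+2\delta}\int_{B_K}|\nabla u|^2.$$
Translation and scaling finish the proof. ∎

Applied in charts, this proves $(T_{s(L)+\delta})$ in bounded domains.

**Corollary 3.3.** *If the dissection is piecewise $C^1$, then $(T_s)$ holds for some $s\in(1/4,1/2)$.*

*Proof.* Choose $L_0\in(0,1)$ so that $s:=s(L_0)+\delta(n,M)>1/4$.

Suppose that $l$ is small and $\operatorname{dist}(y,Y)\ge Kl$. Then $\nabla\psi$ oscillates by at most $L_0/2$ on $B_{Kl}(y)$. After a rotation of the $(x,y)$ variables, the cut in $B_{Kl}(\gamma(y))$ is part of an $L_0$-Lipschitz graph. This rotation does not change the Lipschitz constant of $\phi$. So Proposition 3.2 applies to the ball $B_l(\gamma(y))$ with exponent $s$. We call such a ball *good*. If $Y=\emptyset$, we are done.

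In general, a Whitney decomposition of $\mathbb R^{n-2}\setminus Y$ gives a cover of $\Sigma_r\cap B_R(P)$ by two families of balls centred on $\Sigma\cap B_{CR}(P)$:

* for each dyadic $l\in[r,R]$, at most $C(R/l)^{n-3}$ good balls of radius $l$;
* at most $C(R/r)^{n-3}$ further balls of radius $Cr$.

Let $I=\int_{B_{K'R}(P)}|\nabla u|^2$ with $K'$ large. By (2.2), $u^2\le CR^{2-n}I$ on the $K$-fold dilates of all these balls. By (2.2) again, the energy in the dilate of a ball of radius $l$ is at most $C(l/R)^{n-2}I$. Since $2s<1$,
$$\int_{\Sigma_r\cap B_R(P)}|\nabla u|^2\le CI\Big(\frac rR+\sum_l\frac lR\Big(\frac rl\Big)^{2s}\Big)\le C\Big(\frac rR\Big)^{2s}I.\qquad∎$$

## 4. $C^1$ domains

**Proposition 4.1.** *If $\partial\Omega$ is $C^1$, then $(T_s)$ holds for every $s<1/2$.*

*Proof.* The property $(T_s)$ is unaffected by the bi-Lipschitz change of variables $z\mapsto z-\phi(x,y)$. We may therefore assume that $\Omega=\{z>0\}$ and $D=\{z=0,\ x>\psi(y)\}$. The equation becomes $\operatorname{div}A\nabla u=0$, where $A$ is symmetric, elliptic and continuous, with modulus $\omega$. Fix $s<s'<1/2$.

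First let $w$ be a null solution in $B_1(P)$, $P\in\Sigma$, for a constant matrix $A_0$. We use Savaré's one-sided tangential translations. Let $v=\zeta w$, where $\zeta\in C_c^\infty(B_1(P))$ equals $1$ on $B_{1/2}(P)$. For $t>0$, the function $\eta=v-v(\cdot+te_x)$ vanishes on $D$. Hence
$$\frac12\int A_0\nabla\eta\cdot\nabla\eta=\int A_0\nabla v\cdot\nabla\eta=\int wA_0\nabla\zeta\cdot\nabla\eta-\int(A_0\nabla w\cdot\nabla\zeta)\,\eta\le Ct\|w\|_{H^1}^2.$$
In the last step we moved the translation onto $wA_0\nabla\zeta\in H^1$.

Apply (2.4) to $\nabla v$ on lines parallel to $e_x$, and use $|x-\psi(y)|\le Cd$ and Poincaré's inequality. This gives

$$\int_{B_{1/2}(P)}|\nabla w|^2d^{-2s'}\le C\int_{B_1(P)}|\nabla w|^2.\tag{4.1}$$

Now let $u$ be a null solution for $A$ in $B_r(P)$. Let $w$ be the null solution for $A(P)$ with the same values on the spherical part of the boundary. Then $\|\nabla(u-w)\|_{L^2}\le C\omega(r)\|\nabla u\|_{L^2}$ on $B_r(P)$. With (4.1), this gives for $\theta\le1/4$
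$$\int_{\Sigma_{\theta r}\cap B_{r/2}(P)}|\nabla u|^2\le C\big(\theta^{2s'}+\omega(r)^2\big)\int_{B_r(P)}|\nabla u|^2.$$
Put $\mathcal E(r,t)=\int_{\Sigma_r\cap B_t(P_0)}|\nabla u|^2$. Summing over a maximal $r/4$-separated subset of $\Sigma$ gives
$$\mathcal E(\theta r,t)\le C\big(\theta^{2s'}+\omega(r)^2\big)\,\mathcal E(r,t+2r).$$
Choose $\theta$, and then $R$, so small that the factor is at most $\theta^{2s}$ for $r\le R$. Iteration gives $\mathcal E(\theta^jR,R)\le\theta^{2sj}\mathcal E(R,4R)$, which implies $(T_s)$. ∎

## 5. From energy decay to Theorems 1 and 2

Theorems 1 and 2 follow from Sections 3 and 4 and the next result.

**Proposition 5.1.** *If $(T_{s'})$ holds and $0<s<s'<1/2$, then $(A_s)$, $(B_s)$ and $(C_s)$ hold.*

### 5.1. The flux

For the weak solution $u$ of (1.2), define the bounded functional
$$\ell(\eta)=\int_\Omega\nabla u\cdot\nabla\eta-\int_\Omega f\eta-\int_Nh\eta\qquad(\eta\in H^1(\Omega)).$$
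It vanishes on $V$. Suppose that $g=0$. By (2.3), $k:=-\partial_\nu u$ belongs to $L^2_{\rm loc}(D)$, and

$$\ell(\eta)=-\int_Dk\eta\tag{5.1}$$

whenever $\eta$ vanishes near $\Sigma$.

Suppose also that $f,h\ge0$. Then $u\ge0$. For Lipschitz $\eta\ge0$, test the equation with $\eta\min\{u/\lambda,1\}$ and let $\lambda\to0$. This gives $\ell(\eta)\le0$, so $k\ge0$.

The functions $\chi_r\eta$ are bounded in $H^1$ and have shrinking supports, so $\ell(\chi_r\eta)\to0$. Applying monotone convergence to $(1-\chi_r)\eta$, we find that $k\in L^1(D)$ and that (5.1) holds for $\eta$. By linearity, (5.1) holds for all Lipschitz $\eta$ and for data of either sign. In particular,

$$\int_Dk=\int_\Omega f+\int_Nh.\tag{5.2}$$

### 5.2. Proof of $(A_s)$

The use of Whitney balls and of (K3) follows [OB]. First let $f=g=0$ and $0\le h\in L^2(N)$. Extend $h$ and $k$ by zero to $\partial\Omega$, and fix $p<q<1/(1-s')$.

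Let $\Delta$ be a small surface ball of radius $R$, and let $K_2$ be large. Split $h=h_1+h_2$ with $h_1=h1_{K_2\Delta}$. Let $u_i$ and $k_i\ge0$ be the corresponding solutions and fluxes. By (5.2), $\int k_1=\int_{K_2\Delta}h$. We claim that

$$(\operatorname{avg}_\Delta k_2^q)^{1/q}\le C\operatorname{avg}_{K_2\Delta}k_2.\tag{5.3}$$

We may assume that $\Delta$ contains a point $P\in D$. Put $I=R^{-n}\int_{B_{K_1R}(P)}|\nabla u_2|^2$, where $K\ll K_1\ll K_2$.

If $B_{2KR}(P)$ misses $\Sigma$, then (2.3) gives $\operatorname{avg}_\Delta k_2^2\le CI$. Otherwise $\Delta$ lies in a ball of radius $CR$ centred on $\Sigma$. Cover $\Delta\cap\{r<d\le2r\}$ by balls of radius $cr$, and apply (2.3) and then $(T_{s'})$. This gives
$$\operatorname{avg}_\Delta\big(k_2^2\,1_{\{r<d\le2r\}}\big)\le C(r/R)^{2s'-1}I.$$
This set occupies a fraction at most $Cr/R$ of $\Delta$, so Hölder's inequality gives
$$\operatorname{avg}_\Delta\big(k_2^q\,1_{\{r<d\le2r\}}\big)\le C(r/R)^{1-q(1-s')}I^{q/2}.$$
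The exponent is positive, so we can sum over dyadic $r\le CR$. In both cases, the left side of (5.3) is at most $CI^{1/2}$.

Choose a ball $B'\subset B_R(P)$ of radius $cR$, centred on $D$, with $\partial\Omega\cap2B'\subset D$. Choose $X\in\Omega\cap\frac12B'$ at distance comparable to $R$ from $\partial\Omega$. By (2.2), $I^{1/2}\le Cu_2(X)/R$.

The zero extension of $u_2$ is subharmonic in $2B'$, and its Riesz measure is $k_2$ times surface measure. Write it in $B'$ as $H-\Gamma$, where $H$ is harmonic and $\Gamma$ is the Green potential of that measure. On $\frac12B'\setminus\Omega$, which has volume at least $cR^n$, Harnack's inequality gives $\Gamma=H\ge cu_2(X)$. Hence
$$R^nu_2(X)\le C\int_{B'}\Gamma\le CR^2\int_{D\cap B'}k_2.$$
This proves (5.3). By (K3) and (5.2), $\|k\|_{L^p}\le C\|h\|_{L^p}$.

We now identify $u$ with an $L^p$ Neumann solution. Let $u^{(r)}$ solve the Neumann problem with the $L^2$ datum $h-(1-\chi_r)k-c_r$. Here the constants $c_r\to0$ make the datum have mean zero, and $u^{(r)}$ is given the same mean as $u$. For Lipschitz $\eta$,
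$$\int_Dk|\eta|=-\ell(|\eta|)\le\|\ell\|\,\|\eta\|_{H^1}.$$
So the $u^{(r)}$ are bounded in $H^1$, and by (5.1) they converge weakly to $u$. Their data converge in $L^p$ to $h-k$. By (K1) and Fatou's lemma, $\|(\nabla u^{(r)}-\nabla u)^*\|_{L^p}\to0$. Thus $\|(\nabla u)^*\|_{L^p}\le C\|h\|_{L^p}$, and $u$ takes its boundary values nontangentially.

Linearity and density handle all $h\in L^p(N)$. Subtracting the Dirichlet solution given by (K1) handles general $g$. Uniqueness is (K2). When $g\in H^1(\partial\Omega)$ and $h\in L^2(N)$, the solution just constructed is the weak solution. ∎

### 5.3. Proof of $(B_s)$

By (K1) and linearity, we may assume $g=0$ and $f,h\ge0$. Let $B=B_r(P)$ with $P\in\Sigma$, and let $V_B$ consist of the functions in $V$ that vanish outside $B$. Let $u_1$ be the orthogonal projection of $u$ onto $V_B$ for the Dirichlet integral. By (2.1),
$$\int|\nabla u_1|^2\le Cr\Big(\int_Bf^2+\int_{N\cap B}h^2\Big).$$
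The function $u_2=u-u_1$ is the unique minimizer of the Dirichlet integral in $u+V_B$. It is therefore a null solution in $B$, with no more energy there than $u$. It is nonnegative because $|u_2|$ is also a minimizer.

Apply $(T_{s'})$ to $u_2$. For $\theta\le1/(2K)$ we obtain
$$\int_{\Sigma_{\theta r}\cap B_{r/K}(P)}|\nabla u|^2\le C\theta^{2s'}\int_B|\nabla u|^2+Cr\Big(\int_Bf^2+\int_{N\cap B}h^2\Big).$$
Put $\mathcal E(r)=\int_{\Sigma_r}|\nabla u|^2$ and sum over a maximal $r/(2K)$-separated subset of $\Sigma$:
$$\mathcal E(\theta r)\le C\theta^{2s'}\mathcal E(r)+Cr\mathcal N^2.$$
Fix $s''\in(s,s')$, and choose $\theta$ with $C\theta^{2s'}\le\theta^{2s''}$. Since $2s''<1$, iteration gives $\mathcal E(r)\le Cr^{2s''}\mathcal N^2$. Hence

$$\int_\Omega|\nabla u|^2d^{-2s}\le C\mathcal N^2.\tag{5.4}$$

Choose Whitney balls $B_i$, with radii $r_i$ a small multiple of their distance to $\Sigma$, such that the $\frac12B_i$ cover $\overline\Omega\setminus\Sigma$ and the $KB_i$ have bounded overlap. Multiply (2.3) by $r_i^{-2s}$ and sum:

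$$\int_Dk^2d^{1-2s}+\sum_i[\nabla u]^2_{H^s(\Omega\cap B_i)}\le C\mathcal N^2.\tag{5.5}$$

In the double integral defining $[\nabla u]^2_{H^s(\Omega)}$, each pair with $|X-X'|\le c\max\{d(X),d(X')\}$ lies in a common $B_i$. The other pairs contribute at most $C\int|\nabla u|^2d^{-2s}$. So (5.4) and (5.5) give $(B_s)$. ∎

### 5.4. Proof of $(C_s)$

Let $(\cdot,\cdot)_\varepsilon$ be the inner product of $\|\cdot\|_\varepsilon$. The error $w=u_\varepsilon-u$ satisfies

$$(w,\eta)_\varepsilon=-\ell(\eta)\qquad(\eta\in H^1(\Omega)).\tag{5.6}$$

Suppose first that $g=0$. Summing (2.1) along $\Sigma$ gives
$$\varepsilon^{-2}\int_{\Sigma_{2\varepsilon}}\eta^2+\varepsilon^{-1}\int_{\partial\Omega\cap\{d<2\varepsilon\}}\eta^2\le C\|\eta\|_\varepsilon^2.$$
By the definition of $\ell$ and (5.4),
$$|\ell(\chi_\varepsilon\eta)|\le C\big(\|\nabla u\|_{L^2(\Sigma_{2\varepsilon})}+\varepsilon^{1/2}\mathcal N\big)\|\eta\|_\varepsilon\le C\varepsilon^s\mathcal N\|\eta\|_\varepsilon.$$
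By (5.1) and (5.5),
$$|\ell((1-\chi_\varepsilon)\eta)|\le\|k\|_{L^2(D\cap\{d>\varepsilon\})}\,\varepsilon^{1/2}\|\eta\|_\varepsilon\le C\varepsilon^s\mathcal N\|\eta\|_\varepsilon.$$
For general $g$, subtract its harmonic extension $\tilde g$. This changes $\ell(\eta)$ by $\int_D\eta\,\partial_\nu\tilde g$, which is at most $C\varepsilon^{1/2}\mathcal N\|\eta\|_\varepsilon$ in absolute value by (K1). Taking $\eta=w$ in (5.6) gives $\|w\|_\varepsilon\le C\varepsilon^s\mathcal N$.

The $L^2$ bound follows by Aubin–Nitsche duality. Let $u'$, $u'_\varepsilon$ and $w'$ correspond to the data $(f',0,0)$. Since $u'\in V$, (5.6) gives $(w,u')_\varepsilon=0$. Hence
$$\int_\Omega f'w=(u_\varepsilon',w)_\varepsilon=(w',w)_\varepsilon\le C\varepsilon^{2s}\mathcal N\|f'\|_{L^2}.\qquad∎$$

## 6. Counterexamples

**Lemma 6.1.** *Let $u$ solve (1.2) with $f\in L^\infty(\Omega)$ and $g=h=0$. Suppose that $k=-\partial_\nu u\ge0$ on $D$ and*

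$$\int_{D\cap\{d<r\}}k\ge cr^\alpha\quad\text{for all small }r.\tag{6.1}$$

*Then, for $\alpha<s<1/2$, each of $(A_s)$, $(B_s)$, $(C_s)$ fails, and $\nabla u\notin L^{2/(1-s)}(\Omega)$.*

*Proof.* By (5.1), $-\ell(\chi_r)\ge cr^\alpha$. Since $\|\chi_\varepsilon\|_\varepsilon\le C$, (5.6) gives $\|u_\varepsilon-u\|_\varepsilon\ge c\varepsilon^\alpha$. So $(C_s)$ fails.

The definition of $\ell$ likewise gives $\|\nabla u\|_{L^2(\Sigma_{2r})}\ge cr^\alpha$ for small $r$. If $\nabla u\in L^{2/(1-s)}$, Hölder's inequality would bound this norm by $Cr^s$. If $\nabla u\in H^s(\Omega)$, Hardy's inequality for the distance to $\partial\Omega$ [Gri, §1.4.4] would give the same bound. Both are impossible.

Finally, let $p=1/(1-s)$. By (6.1) and Hölder's inequality, $k\notin L^p(D)$. Let $\Gamma\in C^1(\mathbb R^n)$ be the Newtonian potential of $f1_\Omega$. Then $u-\Gamma$ is harmonic, with Lipschitz Dirichlet datum and bounded Neumann datum. By Theorem 1 and §5.2, it solves the $L^{p_1}$ mixed problem for some $p_1\in(1,p)$. By (K2), an $L^p$ solution with these data would equal $u-\Gamma$. This would force $k\in L^p$, so $(A_s)$ fails. ∎

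From now on $|y|$ denotes the maximum norm. Fix a smooth bounded domain $\Omega_0\subset\{z>0\}$ containing $(-10,10)^{n-1}\times(0,10)$. Give it a smooth dissection whose Dirichlet part is $\{x>0\}$ on the bottom face of this box. Both examples are obtained by replacing that face with (1.1), for suitable $\phi$ and $\psi$.

### 6.1. Proof of Theorem 3(i)

Take $\psi=0$ and $\phi=\min\{1-M|x|,\,2-|y|\}_+$. Near $(0,0,1)$ the domain is a wedge of opening $\omega=\pi+2\arctan M$. Use polar coordinates $(r,\vartheta)$ about its edge, with $\vartheta=0$ on $D$. Put $\alpha=\pi/(2\omega)$ and
$$u=\zeta_1(r)\,\zeta_2(y)\,r^\alpha\sin\alpha\vartheta,$$
where $\zeta_1,\zeta_2\ge0$ are smooth cutoffs with small support that equal $1$ near $0$. Then $u$ satisfies the homogeneous boundary conditions, $\Delta u$ is bounded, and $k=\alpha\zeta_1\zeta_2r^{\alpha-1}$. So (6.1) holds, and $\alpha\downarrow1/4$ as $M\to\infty$. ∎

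### 6.2. Proof of Theorem 3(ii)

We fill most of the region above $\{x>0\}$ with tall Neumann ridges, and leave the Dirichlet set only at the bottom of the narrow channels between them. A positive solution then hardly decays over a long range of scales. We repeat the construction at the mouth of each channel.

**Step 1: the domain.** Let $m$ be a large integer and put $\rho=1/(m\log m)$. Let $t(y)$ be the distance from $y$ to $m^{-1}\mathbb Z^{n-2}$ in the maximum norm. Until Step 3, constants depend only on $n$. Define
$$\begin{aligned}\psi_0(y)&=2\min\{1,\ 3-|y|,\ t(y)/\rho-3\}_+,\\ \phi_0(x,y)&=2\min\{1,\ 3-|y|,\ t(y)/\rho-4,\ x/\rho,\ 3-x\}_+.\end{aligned}$$
Let $\mathcal C_0=\{0\}$, $\ \mathcal C_1=\{a\in m^{-1}\mathbb Z^{n-2}:|a|\le1\}$ and $\mathcal C_{j+1}=\mathcal C_j+\rho^j\mathcal C_1$. Put
$$\psi(y)=\sum_{j\ge0}\sum_{a\in\mathcal C_j}\rho^j\psi_0\Big(\frac{y-a}{\rho^j}\Big),\qquad \phi(x,y)=\sum_{j\ge0}\sum_{a\in\mathcal C_j}\rho^j\phi_0\Big(\frac x{\rho^j},\frac{y-a}{\rho^j}\Big).$$

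The cubes $\{|y-a|\le3\rho^j\}$, $a\in\mathcal C_j$, are disjoint, and each lies in its parent cube. The term indexed by $(j,a)$ vanishes outside its own cube and on the cubes of its children. So in each sum at most one term is nonzero at any point.

It follows that $\phi$ and $\psi$ take values in $[0,2]$ and are $2/\rho$-Lipschitz. They vanish for $|y|\ge3$, and $\phi$ vanishes unless $0<x<3$. For $a\in\mathcal C_j$ we have $(0,a,0)\in\Sigma$ and

$$\psi(a+\rho^jy)=\rho^j\psi(y),\qquad\phi(\rho^jx,a+\rho^jy)=\rho^j\phi(x,y)\qquad(|y|\le3).\tag{6.2}$$

In the cube $Q=(-2,2)^n$ the following two facts hold.

* **(G1)** A point of $\Omega\cap Q$ with $x\ge\rho$ has $t(y)<5\rho$. Otherwise $\phi_0=2$ there.
* **(G2)** A point of $D\cap Q$ has $x>0$ and $z\le2\rho$. Indeed, $\psi_0(y)<x<2$ forces $t(y)<4\rho$. Then $\phi_0=0$, and so $\phi\le2\rho$.

**Step 2: one generation.** Let $u>0$ be a null solution in $O=\{|x|<6,\ |y|<3,\ |z|<6\}$. For $0<r\le1$ and $|y|\le3/2$, put
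$$H(r,y)=\frac6\pi\int_{2\pi/3}^{5\pi/6}\log u(r\cos\vartheta,\,y,\,r\sin\vartheta)\,d\vartheta.$$
The points in this integral lie at distance at least $r/2$ from the boundary of the quarter-space $\{x<0,\ z>0\}$. Within $O$, that quarter-space is contained in $\Omega$. Harnack's inequality therefore gives $|\nabla H|\le C/r$. We claim that

$$\operatorname{avg}_{a\in\mathcal C_1}H(\rho,a)\ge H(1,0)-C\sqrt{\log m}.\tag{6.3}$$

Write $x_\pm=\max\{\pm x,0\}$. Let $\zeta\in C_c^\infty(Q)$ equal $1$ on $[-3/2,3/2]^n$, and set
$$w=\zeta w_0,\qquad w_0=\min\Big\{1,\ \frac{(z+x_--2\rho)_+}{\rho+x_+}\Big\}.$$
By (G2), $w$ vanishes on $D$. The gradient of $w_0$ has size at most $2/(\rho+x_+)$, and it vanishes a.e. unless $2\rho<z+x_-<3\rho+x_+$.

The part of this set with $x<\rho$ and $z>0$ has area $O(\rho^2)$ in the $(x,z)$ plane. In the part with $x\ge\rho$, (G1) confines $y$ to a set of measure at most $C(m\rho)^{n-2}\le C/\log m$. This is where $n\ge3$ is used. Therefore
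$$\int_\Omega|\nabla w|^2\le C+\frac C{\log m}\int_\rho^2\frac{dx}{\rho+x}\le C.$$
We now use Moser's logarithmic estimate. Testing the equation with $w^2/(u+\lambda)$ and letting $\lambda\to0$ gives
$$\int_\Omega w^2|\nabla\log u|^2\le4\int_\Omega|\nabla w|^2\le C.$$
Since $3\rho\le1/m$, we have $w=1$ at all the points defining $H(r,y)$ for $1/m\le r\le1$. Hence
$$\int_{|y|\le3/2}\int_{1/m}^1|\partial_rH|^2\,r\,dr\,dy\le C.$$
By the Cauchy–Schwarz inequality,
$$\int_{|y|\le3/2}|H(1/m,y)-H(1,y)|\,dy\le C\sqrt{\log m}.$$

The cubes of side $1/m$ centred at the points $a\in\mathcal C_1$ tile $\{|y|\le1+\frac1{2m}\}$. For $y$ in the cube centred at $a$, the bound $|\nabla H|\le C/r$ gives
$$|H(\rho,a)-H(1/m,y)|\le C\log\log m,\qquad|H(1,y)-H(1,0)|\le C.$$
Averaging over the tiling proves (6.3).

**Step 3: iteration.** Choose a nonzero $f\ge0$ in $C_c^\infty(\Omega\cap\{z>7\})$, and let $u>0$ solve (1.2) with $g=h=0$. Then $k\ge0$ by §5.1. By (6.2), for each $a\in\mathcal C_j$ the function
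$$u_{j,a}(x,y,z)=u(\rho^jx,\ a+\rho^jy,\ \rho^jz)$$
is a positive null solution in $O$ for the same $\Omega$ and $D$. Let $H$ now be the function associated with $u$. Applying (6.3) to each $u_{j,a}$ and using induction, we get

$$\operatorname{avg}_{a\in\mathcal C_j}H(\rho^j,a)\ge H(1,0)-Cj\sqrt{\log m},\tag{6.4}$$

with $C=C(n)$.

The flat set $\{3<x<6,\ |y|<3,\ z=0\}$ lies in $D$, and $\Omega\cap O$ is connected. By Harnack's inequality and Hopf's lemma,
$$\partial_zu_{j,a}\ge c\,e^{H(\rho^j,a)}\quad\text{on }S=\{4<x<5,\ |y|<1,\ z=0\}.$$
Here $c>0$ depends on $m$, but not on $j$ or $a$.

The patches $(0,a,0)+\rho^jS$, $a\in\mathcal C_j$, are disjoint and lie in $D\cap\{d<C\rho^j\}$. There are at least $m^{j(n-2)}$ of them. By scaling, Jensen's inequality and (6.4),
$$\int_{D\cap\{d<C\rho^j\}}k\ge c\rho^{j(n-2)}\sum_{a\in\mathcal C_j}e^{H(\rho^j,a)}\ge c\,(\log m)^{-j(n-2)}e^{-Cj\sqrt{\log m}}\ge c\rho^{j\alpha},$$
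where $\alpha=C(n)/\sqrt{\log m}$.

This proves (6.1) along a geometric sequence of radii, and hence for all small $r$. Choose $m$ so large that $\alpha<s$ and apply Lemma 6.1. ∎
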